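# The Exact Limit of Thresholding-based Iterative Procedures for Nonconvex Penalized Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thresholding-based iterative selection procedures (TISP) decrease a nonconvex penalized least-squares criterion for any design. This paper determines how far any procedure of that kind can decrease it, for Gaussian designs with $n/p\to\delta$ and a random signal. The limit is the value of a one-dimensional martingale problem, and it covers the $l_0$, SCAD and hybrid $l_0$–$l_2$ penalties. No procedure that multiplies by the design matrix $o(p)$ times can go lower, whatever else it computes. A bounded number of multiplications comes arbitrarily close. We also obtain the lowest reachable value at each level of estimation error. As consequences, the classical state-evolution prediction is unreachable for hard- and hybrid-thresholding, and the limit for best subset selection can exceed the global minimum by an arbitrarily large factor.

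## 1 Introduction

She [1] associated an iterative procedure with every thresholding rule. It decreases the corresponding penalized criterion for a general design, and its fixed points are global minimizers when the design is close to orthogonal. Far from orthogonality there may be many fixed points. She observed that the result then depends on the starting value, and listed acceleration as a topic for further work. Many remedies are available, including momentum, continuation, restarts and reweighting. It is natural to ask what the best possible remedy achieves.

This paper gives an exact answer for Gaussian designs in the proportional regime. We place no restriction on how a procedure processes its iterates, and we assume neither convexity nor local stability of the criterion. The main difficulty is that a procedure can learn the signal and fit the noise at the same time. We prove that nothing is gained by mixing the two: it is optimal to learn first and to fit afterwards.

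Section 2 describes the model and the idea. Section 3 states the main theorem and discusses earlier work. Section 4 applies it to particular thresholding rules, and Section 5 discusses its scope. Proofs are collected in the Appendix.

## 2 Motivation – From a Nonorthogonal Design to a Scalar Problem

Let $y=X\beta^\circ+\sigma w$ with $\sigma>0$. The $n\times p$ matrix $X$ has i.i.d. $N(0,1/n)$ entries, $w\sim N(0,I)$, and the entries of $\beta^\circ$ are i.i.d. copies of a bounded variable $B$. These three objects are independent, and $n/p\to\delta\in(0,\infty)$. The case $B=0$ is allowed. The criterion is
$$f(\beta)=\tfrac12\|y-X\beta\|^2+\sum_{j=1}^pP(\beta_j).$$
We assume that $P\ge0$ is lower semicontinuous and locally bounded, and that $P(b)=\eta b^2/2+o(b^2)$ as $|b|\to\infty$ for some $\eta\ge0$. This includes all the penalties used in [1].

A TISP step thresholds $\beta+X^T(y-X\beta)/k_0^2$, where $k_0$ bounds the norm of $X$. It uses the design through two matrix–vector products, and we keep only this feature. A **$T$-query procedure** sees $y$ and a random seed, adaptively requests $T$ exact products $Xv$ or $X^Tu$, and returns $\hat\beta$. Its queries and output may be arbitrary measurable functions of what it has seen. It may know $\sigma$ and the law of $B$.

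For $Z\sim N(0,1)$ independent of $B$, put
$$\operatorname{mmse}(\gamma)=E\big(B-E[B\mid \gamma B+\sqrt\gamma Z]\big)^2,\qquad \Psi(\gamma)=\frac1{\sigma^2+\operatorname{mmse}(\gamma)/\delta}.$$
Let $\gamma_*$ be the smallest fixed point of the nondecreasing map $\Psi$, and define
$$\tau=\gamma_*^{-1/2},\qquad Y=B+\tau Z,\qquad m=E[B\mid Y],\qquad R_*=\operatorname{mmse}(\gamma_*).$$
Bayes approximate message passing (AMP) approaches the estimation error $R_*$. We assume throughout:

**(S)** There are $\gamma>\gamma_*$ arbitrarily close to $\gamma_*$ with $\Psi(\gamma)<\gamma$.

If (S) fails, then $\sigma^2$ is a local minimum value of $1/\gamma-\operatorname{mmse}(\gamma)/\delta$. So (S) excludes at most countably many $\sigma$.

The idea of the formula is as follows. Once the signal has been learned, each coordinate has an observation $Y$, and the residual has variance $\tau^2$. Moving the estimate by mean square $\delta\,dt$ adds a new component of variance $dt$ to the residual. Multiplying this component by $X^T$ produces a fresh Gaussian vector $dW_t$. Later moves that correlate with $dW_t$ cancel part of the component. The one restriction is that a component cannot be probed before the move that creates it has been decided.

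## 3 The Limit of Iterative Procedures

### 3.1 A Martingale Problem

A **control** with horizon $q\ge0$ consists of a filtration $(\mathcal F_t)_{0\le t\le q}$ for which $Y$ is $\mathcal F_0$-measurable, an $(\mathcal F_t)$-Brownian motion $W$, and an $\mathcal F_q$-measurable variable $b$ such that
$$E(b-m)^2=\delta q,\qquad E\big(b-E[b\mid\mathcal F_t]\big)^2\le\delta(q-t)\quad(0\le t\le q).\tag{3.1}$$
Set
$$c_0=\frac{E[b(Y-m)]}{\delta\tau},\qquad c(t)=\frac1\delta\frac{d}{dt}E[bW_t].$$
The derivative exists in $L^2[0,q]$ by Bessel's inequality. Define
$$\mathcal E(q)=\inf\left\{EP(b)+\frac\delta2\Big[(\tau-c_0)^2+\int_0^q(1-c(t))^2dt\Big]\right\},\qquad \mathcal E_*=\inf_{q\ge0}\mathcal E(q),\tag{3.2}$$
where the first infimum is over controls with horizon $q$. For fixed $q$ this is a convex problem whatever $P$ is, because controls can be mixed by a coin tossed at time zero.

### 3.2 The Main Theorem

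**Theorem 3.1.**

(i) *Let $\hat\beta$ be the output of an $o(p)$-query procedure, with $\|\hat\beta\|^2/p$ bounded in probability. Then*
$$f(\hat\beta)/p\ge\mathcal E_*-o_P(1),\qquad \|\hat\beta-\beta^\circ\|^2/p\ge R_*-o_P(1).$$
*If $\|\hat\beta-\beta^\circ\|^2/p\to R_*+\delta q$ in probability, then $f(\hat\beta)/p\ge\mathcal E(q)-o_P(1)$.*

(ii) *For every $q\ge0$ and $\varepsilon>0$ there is a procedure, with a number of queries independent of $p$, such that with probability tending to one*
$$f(\hat\beta)/p\le\mathcal E(q)+\varepsilon,\qquad \big|\|\hat\beta-\beta^\circ\|^2/p-R_*-\delta q\big|\le\varepsilon.$$
*Between queries it only applies fixed functions coordinatewise, so its cost is $O(np)$.*

The norm condition loses nothing when $\eta>0$ or $\delta>1$, since $f(\beta)=O(p)$ then implies $\|\beta\|^2=O(p)$. A diagonal argument gives the following form of part (i).

**Corollary 3.1.** *For all $\varepsilon,C>0$ there is $c>0$ such that, for large $p$, every procedure with at most $cp$ queries and $\|\hat\beta\|^2\le Cp$ satisfies $\Pr\{f(\hat\beta)/p\le\mathcal E_*-\varepsilon\}\le\varepsilon$.*

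Note that $p$ queries reveal $X$ entirely. So values above $\mathcal E_*$ cost a bounded number of products, while values below it cost as many, up to a constant factor, as reading the design column by column.

### 3.3 Related Work

Exact asymptotics for nonconvex criteria have been developed under stability or local convexity conditions; see Sakata & Xu [2], Montanari & Saeed [3], and Liu, Adhikari & Pandit [4]. Theorem 3.1 needs no such condition on the criterion.

Optimization by small orthogonal increments is due to Subag [5] and Montanari [6]. El Alaoui, Montanari & Sellke [7] formulated it as a control problem. Matching lower bounds for Lipschitz algorithms were proved by Huang, Sellke & Sun [8] for projection pursuit, and by Montanari & Subag [9] for random equations. Those models have no signal to learn, and their class of algorithms differs from ours.

The closest work is that of Montanari & Zhou [10]. They ask which training and test errors are efficiently reachable in nonconvex empirical risk minimization under Gaussian index models, and they analyze message passing algorithms for this purpose. The method in part (ii) belongs to this line of work. Our main contribution is the converse (i) in the presence of a signal, for which we know no earlier counterpart.

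For estimation alone, Celentano, Montanari & Wu [11] and Montanari & Wu [12] proved that Bayes AMP is optimal among first-order methods with a fixed number of steps. Lemma A.5 is a version of their result that we use as a tool. We also use the Gaussian conditioning technique of Bolthausen [13] and Bayati & Montanari [14]. Bounding the growth of information under matrix–vector queries follows Simchowitz, El Alaoui & Recht [15].

## 4 Hard-, SCAD- and Hybrid-Thresholding

The classical prediction for a penalized estimator treats it as a thresholding rule applied to one Gaussian observation. Let $\bar\tau>\tau$ and $\vartheta>0$, and put $\bar Y=B+\bar\tau\bar Z$ with $\bar Z$ standard normal. Let $\Theta(x)$ minimize $P(b)+\vartheta(x-b)^2/2$, uniquely for almost every $x$. Suppose that the state-evolution equations hold:
$$\bar\tau^2=\sigma^2+\frac{E(\Theta(\bar Y)-B)^2}\delta,\qquad \vartheta=1-\frac{E[\bar Z\,\Theta(\bar Y)]}{\delta\bar\tau}.$$
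The predicted estimation error is $R_*+\delta q$ with $q=\bar\tau^2-\tau^2$. The predicted value of the criterion is
$$\bar{\mathcal E}=EP(\Theta(\bar Y))+\delta\vartheta^2\bar\tau^2/2.$$

**Proposition 4.1.** *We have $\mathcal E(q)\ge\bar{\mathcal E}$. Equality holds if and only if $\Theta$ is absolutely continuous and $E\,\Theta'(\bar Y)^2\le\delta$.*

For SCAD this is the de Almeida–Thouless condition found in [2]. For the $l_0$ and hybrid penalties, $\Theta$ has a jump. Hence no $o(p)$-query procedure can realize the predicted error and the predicted criterion value together.

The limit can also be far above the global minimum.

**Proposition 4.2.** *For every $K\ge1$ there are a Bernoulli variable $B$ and parameters $\delta,\sigma,\lambda$ satisfying (S) such that, for $P(b)=\frac{\lambda^2}2 1_{b\ne0}$,*
$$\mathcal E_*\ge K\min_\beta f(\beta)/p-o_P(1),\qquad \mathcal E_*>0.$$

## 5 Discussion

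Theorem 3.1 identifies the best that any variant of TISP with $o(p)$ iterations can do on a Gaussian design. It also gives the statistical price of optimization: a control with horizon $q$ adds exactly $\delta q$ to the estimation error.

The lower bound is unconditional, but it is not a statement about all polynomial-time algorithms. In particular, full sweeps of coordinate descent use order $p$ queries and lie outside the model. We have not computed the global minimum of $f$ or treated arbitrary designs. For generalized linear models and robust losses, we expect a second martingale to appear on the observation side.

## Appendix A Proofs

### A.1 Discrete Controls

A **scheme** with horizon $q$ and slack $\varepsilon$ consists of the following objects:

- a filtration $\mathcal F_0\subset\dots\subset\mathcal F_L$ for which $Y$ is $\mathcal F_0$-measurable;
- standard normal variables $Z_l$, each $\mathcal F_l$-measurable and independent of $\mathcal F_{l-1}$;
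- an $\mathcal F_L$-measurable $b$ with $E(b-m)^2=\delta q$;
- numbers $a_l\ge0$ such that, with $b_l=E[b\mid\mathcal F_l]$,
$$\sum_{i\le l}a_i^2+\delta^{-1}E(b-b_{l-1})^2\le q+\varepsilon\qquad(1\le l\le L).\tag{A.1}$$

With $c_l=E[bZ_l]/\delta$, its cost is
$$EP(b)+\frac\delta2\Big[(\tau-c_0)^2+q-2\sum_{l\ge1}a_lc_l+\sum_{l\ge1}c_l^2\Big].$$

**Lemma A.1.** *The infimum of the cost over schemes with zero slack is $\mathcal E(q)$. A scheme with slack $\varepsilon$ costs at least $\mathcal E(q)-C_q\sqrt\varepsilon$.*

*Proof.* Replace each partial sum $\sum_{i\le l}a_i^2$ by $(\sum_{i\le l}a_i^2-\varepsilon)_+$. This removes the slack and moves $(a_l)$ by at most $\sqrt\varepsilon$ in Euclidean norm. Since $\sum c_l^2\le Eb^2/\delta^2$, the cost changes by at most $C_q\sqrt\varepsilon$.

Dividing a control into $L$ equal intervals gives a scheme with $a_l^2=q/L$ and slack $q/L$. By Cauchy–Schwarz its cost is no larger than that of the control.

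Conversely, take a scheme with zero slack. Realize $a_lZ_l$ as a Brownian increment over an interval of length $a_l^2$, using an independent bridge, and reveal $\mathcal F_l$ at the end of that interval. Continue independently up to time $q$. Then (A.1) gives (3.1). Moreover $c(t)=c_l/a_l$ on the $l$th interval, and $c(t)=0$ afterwards. So the control costs no more than the scheme. ∎

### A.2 A Gaussian Representation of a Procedure

For vectors of length $n$, $p$ or $p+1$, write $\langle x,x'\rangle=x^Tx'/n$ and $|x|^2=\langle x,x\rangle$. On $\mathbb R^T$ we use the ordinary dot product and norm $\|\cdot\|$. The notation $\kappa_{\le t}$ means that the other entries of $\kappa$ are set to zero. Terms $o(1)$ vanish in probability, uniformly in $t$ and over vectors of bounded norm. The seed is included in every conditioning.

We first add some queries. Run Bayes AMP (Section A.6) for a number of steps tending to infinity slowly. Its estimate $\hat m$ satisfies $|\hat m-\beta^\circ|^2\to R_*/\delta$. Then query $X\hat m$, $X\hat\beta$ and $X^T(y-X\hat m)$.

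After Gram–Schmidt and the insertion of dummy queries, the queries are $u_1,v_1,\dots,u_T,v_T$, with both families orthonormal and $T=o(n)$. Let $U_t$ and $V_t$ be the spans of the first $t$ of each. Then
$$\hat m,\hat\beta\in V_T,\qquad y-X\hat m\in U_T.$$

Put $\theta=(\beta^\circ,\sigma\sqrt n)$ and $\hat X=[X,\ w/\sqrt n]$, so that $y=\hat X\theta$. Embed $\mathbb R^p$ in $\mathbb R^{p+1}$ by appending a zero. Let $\hat V_t=\operatorname{span}(\theta,V_t)$, with Gram–Schmidt basis $e_0,\dots,e_t$. Define
$$\theta_t=P_{V_t}^\perp\theta,\qquad s_t=|\theta_t|\in[\sigma,C],\qquad d_t=\theta_t/s_t^2.$$

Reveal $\beta^\circ$, and then $\hat Xe_0,\hat X^Tu_1,\hat Xe_1,\dots$ in this order. At each stage the unrevealed block of $\hat X$ is still i.i.d. Gaussian. Filling the revealed directions with independent noise gives standard Gaussian vectors $h_0,g_1,h_1,g_2,\dots$, each independent of its past, with
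$$P_{U_t}^\perp\hat Xe_t=P_{U_t}^\perp h_t,\qquad P_{\hat V_{t-1}}^\perp\hat X^Tu_t=P_{\hat V_{t-1}}^\perp g_t.\tag{A.2}$$
Define a linear map on $\hat V_T$ by $\Gamma e_t=h_t$. Then $\Gamma\theta=y$, and $\hat Xx-\Gamma x\in U_t$ for $x\in\hat V_t$. Define $A:\hat V_T\to\mathbb R^T$ and $c\in\mathbb R^T$ by
$$A(x)_t=\langle u_t,\Gamma P_{\hat V_{t-1}}x\rangle,\qquad c_t=\langle g_t,\hat\beta\rangle.$$

**Lemma A.2.** *The maps $\Gamma$ and $\kappa\mapsto\sqrt\delta\sum_t\kappa_tg_t$ are isometries up to a factor $1+o(1)$. Also $A(x)=(\langle u_t,\Gamma x\rangle)_t+o(1)$. With $D=\theta-\hat\beta$,*
$$|y-X\hat\beta|^2=|D|^2-2A(D)\cdot c+\|c\|^2+o(1).\tag{A.3}$$

*Proof.* The first claim is the usual singular value bound for tall Gaussian matrices. Each of the triangular arrays $(\langle u_t,h_s\rangle)_{s\ge t}$ and $(\langle g_t,e_s\rangle)_{s<t}$ has i.i.d. $N(0,1/n)$ entries. Both therefore have operator norm $o(1)$. The first array gives the claim about $A$.

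By (A.2),
$$\langle u_t,\hat XD\rangle=A(D)_t+\langle g_t,P_{\hat V_{t-1}}^\perp D\rangle.$$
By the second array, the vector of these numbers is $A(D)-c+o(1)$. Finally $P_{U_T}^\perp\hat XD=P_{U_T}^\perp\Gamma D$ has squared norm $|D|^2-\|A(D)\|^2+o(1)$. Adding the two parts gives (A.3). ∎

Let $\mu=A(d_T)$. Since $P_{\hat V_s}d_t=d_s$ for $s\le t$, we have $\mu_t=\langle u_t,\Gamma d_{t-1}\rangle$ and $\mu_{\le t}=A(d_{t-1})_{\le t}$. Hence
$$\|\mu_{\le t}\|\le1/s_{t-1}+o(1).\tag{A.4}$$

### A.3 Decoupling the Signal

Let $H_t=\Gamma v_t$, and let $O_t$ consist of the first $p$ coordinates of
$$\mu_t\theta+g_t-\langle g_t,\theta_{t-1}\rangle d_{t-1}.$$
By (A.2),
$$P_{V_{t-1}}^\perp X^Tu_t=P_{V_{t-1}}^\perp O_t,\qquad P_{U_t}^\perp Xv_t=P_{U_t}^\perp H_t.$$
The remaining components of the answers are known from earlier answers. So the procedure is a function of $y,O_1,H_1,O_2,\dots$. We define it on all such inputs, always with orthonormal queries.

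Write $\nu_t=\langle\beta^\circ,v_t\rangle$ and $R_t=y-\sum_{s\le t}\nu_sH_s$. Then $s_t^2=s_{t-1}^2-\nu_t^2$ and $\mu_t=\langle u_t,R_{t-1}\rangle/s_{t-1}^2$. Given $\beta^\circ$ and the preceding members of the sequence,
$$y\sim N(0,s_0^2I),\qquad O_t\sim N(\mu_t\beta^\circ,\Sigma_t),\qquad H_t\sim N\Big(\frac{\nu_tR_{t-1}}{s_{t-1}^2},\frac{s_t^2}{s_{t-1}^2}I\Big).\tag{A.5}$$
Here $\Sigma_t$ differs from $I$ in at most one eigenvalue, which equals $\sigma^2/s_{t-1}^2$.

Put $\epsilon=\sqrt{T/n}$. Round $s_0$ up to a multiple of $\epsilon$. Round each $\mu_t$ and $\nu_t$ toward zero, to a multiple of $\epsilon/\sqrt T$. Call the result $\Xi=(\tilde s_0,\tilde\mu,\tilde\nu)$.

For a fixed value $\xi$ of $\Xi$, let $Q^\xi$ be the law obtained from (A.5) by using these constants throughout and replacing $\Sigma_t$ by $I$. In particular $s_t$ and $R_t$ are recomputed from $\tilde s_0$ and $\tilde\nu$. Under $Q^\xi$ the following three objects are independent:

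- the signal $\beta^\circ$;
- the collection $\mathcal N=(y,H_1,\dots,H_T)$;
- the standard Gaussian vectors $\tilde g_t=O_t-\tilde\mu_t\beta^\circ$.

**Lemma A.3.** *Suppose that events $E_\xi$ satisfy $Q^\xi(E_\xi)\le e^{-cn}$ for all $\xi$ with $\|\tilde\mu\|\le2/\sigma$ and all large $n$. Then $\Pr(E_\Xi)\to0$.*

*Proof.* Let $Q$ be the law that uses the same Gaussian kernels, with the rounded values computed from $\beta^\circ$ and the past at each step. We bound the relative entropy of the true law from $Q$ by the chain rule.

The vector $y$ contributes $O(n\epsilon^2)$. Each $O_t$ contributes $O(1+n\epsilon^2/T)$. Rounding changes $s_t^2$ by $O(\epsilon)$ and $R_t$ by at most $\epsilon\|\Gamma\|$, and the recomputed $s_t$ is at least $\sigma$. So $H_t$ contributes at most
$$Cn\,E\big[(1+\|\Gamma\|^2)(\epsilon^2/T+\nu_t^2\epsilon^2)\big].$$
Since $\sum\nu_t^2\le C$, the total is $O(T)=o(n)$.

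The laws $Q$ and $Q^\xi$ agree on $\{\Xi=\xi\}$. There are at most $(C/\epsilon)^{2T+1}=e^{o(n)}$ values of $\xi$ with $\|\tilde\mu\|\le2/\sigma$. Hence
$$Q\big(E_\Xi,\ \|\tilde\mu\|\le2/\sigma\big)\le e^{-cn+o(n)}.$$
Now use $\Pr(E)\le(\mathrm{KL}+\log2)/\log(1/Q(E))$, together with (A.4). ∎

Write $O(\kappa)=\sum\kappa_tO_t$ and $\tilde g(\kappa)=\sum\kappa_t\tilde g_t$. We have $\sum_t\langle g_t,\theta_{t-1}\rangle^2=o(1)$ and $\|\mu-\tilde\mu\|\le\epsilon$. So $\tilde g(\kappa)$ is within $o(1)$ of the first $p$ coordinates of $\sum\kappa_tg_t$. In particular,
$$\kappa\cdot c=\langle\tilde g(\kappa),\hat\beta\rangle+o(1).\tag{A.6}$$

Let $\gamma_t=\|\tilde\mu_{\le t}\|^2$. Let $m_t$ be obtained by applying $x\mapsto E[B\mid\gamma_tB+\sqrt{\gamma_t}Z=x]$ to each coordinate of $O(\tilde\mu_{\le t})$. This function is Lipschitz in $(x,\gamma_t)$ because $B$ is bounded.

For $0\le t_0\le T$, let $I_t\subset\mathbb R^T$ be spanned by $\tilde\mu_{\le t_0}$ and the first $t$ coordinate vectors. Put
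$$S_t=\operatorname{span}\{\beta^\circ,\ m_{t_0},\ V_t,\ \tilde g(I_t)\}.$$

**Lemma A.4.**

(a) *We have $|\beta^\circ-m_t|^2=\operatorname{mmse}(\gamma_t)/\delta+o(1)$. The projection of $\beta^\circ-m_t$ on $\operatorname{span}(V_t,m_t)$ is $o(1)$.*

(b) *Fix a bounded Lipschitz function $\phi$ on $\mathbb R^{k+1}$. Uniformly in $t$, $t_0$, unit vectors $\kappa\perp I_t$, and $x^1,\dots,x^k\in S_t$ of bounded norm,*
$$\frac1p\sum_j\Big[\phi\big(\tilde g(\kappa)_j,x^1_j,\dots,x^k_j\big)-E_Z\,\phi\big(Z,x^1_j,\dots,x^k_j\big)\Big]=o(1).$$

*Proof.* By Lemma A.3 it suffices to prove exponential bounds under $Q^\xi$.

For (a), the coordinates of $\beta^\circ-m_t$ are i.i.d. and bounded. Given $\mathcal N$ and $O_1,\dots,O_t$, they are independent and centered, while $V_t$ and $m_t$ are fixed. Apply Hoeffding's inequality with a net of at most $5^{t+1}$ directions.

For (b), the space $S_t$ is determined by $\beta^\circ$, $\mathcal N$ and the restriction of $\tilde g$ to $I_t$. The vector $\tilde g(\kappa)$ is independent of these. Apply Hoeffding's inequality on nets for $\kappa$ and the $x^i$. The nets have size $e^{O(T)}$. The operator norm of $\tilde g$ is bounded outside an exponentially unlikely event, so the bound extends from the nets. Finally take a union bound over $t$ and $t_0$. ∎

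### A.4 What a Procedure Can Learn

**Lemma A.5.** *We have*
$$s_T=\tau+o(1),\qquad \|\mu\|=1/\tau+o(1),\qquad P_{V_T}\beta^\circ=m_T+o(1),\qquad A^T\mu=d_T+o(1).$$

*Proof.* Lemma A.4(a) gives
$$s_t^2=1/\Psi(\gamma_t)+|P_{V_t}^\perp m_t|^2+o(1).\tag{A.7}$$
With (A.4), this yields $\gamma_{t+1}\le\Psi(\gamma_t)+o(1)$.

Take $\gamma>\gamma_*$ with $\Psi(\gamma)<\gamma$. Since $\gamma_0=0$ and the error is uniform in $t$, induction gives $\gamma_T\le\gamma$ with probability tending to one. By (S), $\gamma_T\le\gamma_*+o(1)$. Hence $s_T^2\ge\tau^2-o(1)$.

On the other hand, $s_T^2\le|\theta-\hat m|^2=\tau^2+o(1)$. This proves the first claim. It also forces $P_{V_T}^\perp m_T=o(1)$ in (A.7), which with Lemma A.4(a) proves the third.

By Pythagoras, $\theta-\hat m=\theta_T+o(1)$. Also $\Gamma(\theta-\hat m)\in U_T$, because $y-X\hat m\in U_T$. So $\Gamma d_T$ is within $o(1)$ of $U_T$. Lemma A.2 now gives
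$$\mu\cdot A(x)=\langle\Gamma d_T,\Gamma x\rangle+o(1)=\langle d_T,x\rangle+o(1).$$
This is the fourth claim. Taking $x=d_T$ gives the second. ∎

### A.5 Proof of Theorem 3.1(i)

Put $x=P_{V_T}\beta^\circ-\hat\beta\in V_T$. By Lemma A.5,
$$|\hat\beta-\beta^\circ|^2=R_*/\delta+|x|^2+o(1),$$
which proves the bound on estimation error.

Suppose that one of the bounds on $f$ fails. Along a subsequence, choose realizations on which it fails, $|\hat\beta|$ is bounded, and the preceding error terms vanish. A diagonal argument lets us include Lemma A.4(b) for a countable convergence-determining class of test functions. We may assume $|x|^2\to q$. It suffices to show that $\liminf f(\hat\beta)/p\ge\mathcal E(q)$. From now on the argument is deterministic.

Let $a=A(x)$. Since $D=\theta_T+x$ and $x\perp d_T$, Lemma A.5 gives
$$|D|^2=\tau^2+q+o(1),\qquad A(D)=\tau^2\mu+a+o(1),\qquad \mu\cdot a=o(1).\tag{A.8}$$

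**Step 1: moving the signal to time zero.** The statistic $O(\tilde\mu)$ is assembled over the whole run, whereas a scheme has $Y$ from the start. We will therefore use the spaces $I_t$ in place of the coordinate subspaces. To keep this well conditioned, we cut $\tilde\mu$ at a place where $a$ has little mass.

Let $\varepsilon_i=J^{-2^i}$. Here $J\to\infty$ so slowly that $\epsilon$ and the errors in Lemmas A.2 and A.5 are $O(\varepsilon_J)$. The $J$ windows
$$\{t:\ \varepsilon_{i+1}<\|\tilde\mu_{\ge t}\|\le\varepsilon_i\},\qquad 0\le i<J,$$
are disjoint. So one of them carries at most $C/J$ of $\|a\|^2$. Write it as $(t_1,t_0]$, where $t_1$ and $t_0$ are the last indices at which $\|\tilde\mu_{\ge t}\|$ exceeds $\varepsilon_i$ and $\varepsilon_{i+1}$ respectively.

Let $\bar a$ be $a$ with its entries in this window set to zero, and put $\bar\mu=\tilde\mu_{\le t_0}$. Then $\bar a=a+o(1)$ and $\|\bar\mu-\tilde\mu\|\le\varepsilon_{i+1}$. By Lemma A.5 and the Lipschitz property of the posterior mean,
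$$A^T\bar\mu=d_T+O(\varepsilon_{i+1}),\qquad P_{V_T}\beta^\circ=m_{t_0}+O(\varepsilon_{i+1}).\tag{A.9}$$

The projection of $\bar a$ on $I_t$ has the form $k_t=\bar a_{\le t}+\lambda_t\bar\mu_{>t}$. For $t\ge t_1$ we may take $\lambda_t=0$, since $\bar\mu_{>t}$ is supported in the window. For $t<t_1$ we have $\|\bar\mu_{>t}\|\ge\varepsilon_i/2$. Thus $\lambda_t=O(1/\varepsilon_i)$ in all cases. Also $k_0=o(1)$ by (A.8), and $k_T=\bar a$.

For $t\ge1$, the map $A^T$ sends vectors supported on the first $t$ coordinates into $\hat V_{t-1}$. Using (A.9) and $\varepsilon_{i+1}=\varepsilon_i^2$, we get
$$A^Tk_t=v+\lambda'\theta+\lambda_td_T+o(1)\qquad\text{for some }v\in V_{t-1}.$$
The left side has bounded norm. Inspecting the last coordinate therefore shows that $\lambda'=O(1/\varepsilon_i)$. Now project on $V_T$, which kills $d_T$, and use (A.9) again:
$$P_{V_T}A^Tk_t=x_t+o(1),\qquad x_t:=v+\lambda'm_{t_0}\in S_{t-1}.$$
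Consequently $|x_t|\le\|k_t\|+o(1)$ and $\langle x,x_t\rangle=a\cdot k_t+o(1)=\|k_t\|^2+o(1)$. We obtain the key inequality
$$\|k_t\|^2+|x-x_t|^2\le q+o(1).\tag{A.10}$$

**Step 2: reducing to finitely many stages.** Fix $\varepsilon>0$. Put $t(1)=1$. Let $t(l+1)$ be the first $t>t(l)$ with $\|k_t\|^2>\|k_{t(l)}\|^2+\varepsilon$, or $T+1$ if there is none. This gives a bounded number of blocks. Write
$$k_{t(l+1)-1}-k_{t(l)-1}=a_l\kappa_l,\qquad a_l\ge0,\quad\|\kappa_l\|=1,$$
and omit the blocks with $a_l=0$. Put $\kappa_0=\bar\mu/\|\bar\mu\|$.

The vectors $\kappa_l$ are orthonormal. For $l\ge1$, $\kappa_l$ lies in $I_{t(l+1)-1}$ and is orthogonal to $I_{t(l)-1}$. By (A.10),
$$\sum_{1\le r\le l}a_r^2+|x-x_{t(l)}|^2\le q+\varepsilon+o(1).\tag{A.11}$$
By (A.8), $A(D)=\tau\kappa_0+\sum_{l\ge1}a_l\kappa_l+o(1)$. So (A.3) and Bessel's inequality give
$$|y-X\hat\beta|^2\ge(\tau-\kappa_0\cdot c)^2+q-2\sum_{l\ge1}a_l\,\kappa_l\cdot c+\sum_{l\ge1}(\kappa_l\cdot c)^2-o(1).\tag{A.12}$$

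**Step 3: passing to the limit.** Along a further subsequence, the number $L$ of blocks is constant and the $a_l$ converge. We may also assume that the joint empirical law of the coordinates of
$$O(\bar\mu)/\|\bar\mu\|^2,\qquad \tilde g(\kappa_l),\qquad x_{t(l)},\qquad \hat\beta$$
converges weakly. Call the limiting variables $Y$, $Z_l$, $X_l$ and $b$.

Lemma A.4(b) with $t=t_0=0$ shows that $Y$ has the law of $B+\tau Z$. Hence $m_{t_0}$ has the limit $m$, and $x$ has the limit $m-b$. The same lemma with $t=t(l)-1$ shows that $Z_l$ is standard normal and independent of
$$\mathcal F_{l-1}=\sigma(Y,Z_1,\dots,Z_{l-1},X_1,\dots,X_l).$$
Let $\mathcal F_L$ be generated by all the limiting variables. Fatou's lemma gives
$$\delta^{-1}E(b-b_{l-1})^2\le\delta^{-1}E(m-b-X_l)^2\le\liminf|x-x_{t(l)}|^2.$$
Together with (A.11), this is (A.1).

The empirical second moments of $\tilde g(\kappa_l)$ converge to one, so their products with $\hat\beta$ are uniformly integrable. By (A.6), $\kappa_l\cdot c\to E[bZ_l]/\delta$ for $l\ge1$. For $l=0$, use $\tilde g(\bar\mu)=O(\bar\mu)-\|\bar\mu\|^2\beta^\circ$ and $\langle\beta^\circ-m_{t_0},\hat\beta\rangle\to0$. This gives $\kappa_0\cdot c\to c_0$.

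Some second moment may escape in the limit, so that $E(b-m)^2=\delta(q-\ell)$ with $\ell\ge0$. In that case $\|\hat\beta\|^2/p\to Eb^2+\delta\ell$. Our assumptions on $P$ give
$$\liminf\frac1p\sum_jP(\hat\beta_j)\ge EP(b)+\eta\delta\ell/2.$$
Add to $b$ an independent variable, revealed at time zero, which equals $\pm\sqrt{\delta\ell/\alpha}$ with probability $\alpha/2$ each and is zero otherwise. This restores $E(b-m)^2=\delta q$, and it changes neither (A.1) nor any $c_l$. As $\alpha\to0$, the expected penalty tends to $EP(b)+\eta\delta\ell/2$.

We have thus constructed schemes with horizon $q$ and slack $\varepsilon$. By (A.12) and Lemma A.1,
$$\liminf f(\hat\beta)/p\ge\mathcal E(q)-C_q\sqrt\varepsilon.$$
Letting $\varepsilon\to0$ completes the proof. ∎

### A.6 Proof of Theorem 3.1(ii)

We use the following form of state evolution [11, 14, 16]. Consider a fixed number of steps of
$$o_t=X^Tu_t-\sum_{s<t}E[\partial_su_t]\,v_s,\qquad h(v_t)=Xv_t-\delta^{-1}\sum_{s\le t}E[\partial_sv_t]\,u_s.$$
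Here $u_t$ is a coordinatewise smooth Lipschitz function of $y$, the earlier $h(v_s)$ and Gaussian seeds. Similarly $v_t$ is such a function of $o_1,\dots,o_t$ and seeds. The empirical laws converge in probability, with second moments, to the following scalar laws, under which the expectations above are taken.

- The variables $y$ and $h(v_t)$ are jointly centered Gaussian, with $Ey^2=\sigma^2+EB^2/\delta$, $E[y\,h(v)]=E[Bv]/\delta$ and $E[h(v)h(v')]=E[vv']/\delta$.
- We have $o_t=B\,E[\partial_yu_t]+G_t$, where $G$ is centered Gaussian, independent of $B$ and the seeds, with $E[G_sG_t]=E[u_su_t]$.

**Learning the signal.** Bayes AMP takes $u_1=y$, $v_t=E[B\mid o_t]$ and $u_{t+1}=y-h(v_t)$. Its signal-to-noise ratio follows the map $\Psi$ and increases to $\gamma_*$.

Two consecutive estimates have error tending to $R_*$. By part (i), their average cannot do better. The parallelogram law shows that their difference tends to zero as the number of steps grows.

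We first describe the second phase in the limiting system. There $z=y-h(m)$ has variance $\tau^2$, and the query $z$ returns $Y$. Since $E[(B-m)v]=0$, the variable $z$ is orthogonal to $h(v)$ whenever $v$ is a function of $Y$ and independent noise.

**Fitting the noise.** Take a scheme with zero slack whose cost is close to $\mathcal E(q)$. By sampling successively from conditional laws, realize $b_l$ as a Borel function of $Y,Z_1,\dots,Z_l$ and seeds. Put $D_l=h(m-b_{l-1})$ for $1\le l\le L+1$. These variables have orthogonal increments. By (A.1),
$$r_l^2:=ED_l^2-\sum_{i<l}a_i^2\ge a_l^2\qquad(l\le L).$$
With fresh standard Gaussian seeds $\zeta_l$, use the queries
$$u_l=\frac{a_l}{r_l^2}\Big(D_l-\sum_{i<l}a_iu_i\Big)+\sqrt{1-a_l^2/r_l^2}\;\zeta_l,$$
taking $u_l=\zeta_l$ when $r_l=0$.

By induction the $u_l$ are orthonormal and orthogonal to $z$, and $E[u_lD_k]=a_l$ for $k\ge l$. They do not involve $y$ explicitly. So they return independent standard normal variables, independent of $(B,Y)$, which serve as $Z_1,\dots,Z_L$.

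By Stein's identity, the residual of the output $b$ has the law of
$$z+D_{L+1}-\frac{c_0}\tau z-\sum_{l\ge1}c_lu_l.$$
Its variance is $(\tau-c_0)^2+q-2\sum a_lc_l+\sum c_l^2$, as in the cost of the scheme. The estimation error is $E(b-B)^2=R_*+\delta q$.

**Approximation.** We make three choices, in the following order.

First, choose a finite-valued map $\Lambda$ for the final output. Partition a large interval into short pieces whose endpoints are not atoms of $b$. Send each piece to a point of it where $P$ is nearly minimal, and send everything else to zero. Then $E(\Lambda(b)-b)^2$ is small, and $EP(\Lambda(b))\le EP(b)+\varepsilon/4$. Since $\|X\|$ is bounded, applying $\Lambda$ barely changes the residual.

Second, approximate the Borel functions in $L^2$ by smooth compactly supported ones, and reorthonormalize the $u_l$. The law of $(B,Y,Z_1,\dots,Z_L)$ is unchanged. All the covariances above change by arbitrarily little.

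Third, with these functions and coefficients fixed, replace the limiting first phase by a large finite number of Bayes AMP steps. By induction on $l$, all covariances and expected derivatives converge to those of the limiting system as this number grows. State evolution now gives (ii). ∎

### A.7 Proofs of Propositions 4.1 and 4.2

*Proof of Proposition 4.1.* Given a control, adjoin $B$ so that it is conditionally independent of $\mathcal F_q$ given $Y$. Take $\bar Y=Y+W_q$. By Cauchy–Schwarz,
$$(\tau-c_0)^2+\int_0^q(1-c(t))^2dt\ge\Big(\bar\tau-\frac{E[b\bar Z]}\delta\Big)^2\ge2\vartheta\bar\tau\Big(\bar\tau-\frac{E[b\bar Z]}\delta\Big)-\vartheta^2\bar\tau^2.$$
Both $b$ and $\Theta(\bar Y)$ have mean squared error $R_*+\delta q$. Hence the cost exceeds $\bar{\mathcal E}$ by at least
$$E\Big[P(b)+\tfrac\vartheta2(b-\bar Y)^2-P(\Theta(\bar Y))-\tfrac\vartheta2(\Theta(\bar Y)-\bar Y)^2\Big]\ge0.$$
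If this expression tends to zero, then $b-\Theta(\bar Y)\to0$ in $L^2$, by uniqueness of the minimizer and quadratic growth. So $\mathcal E(q)=\bar{\mathcal E}$ requires $b=\Theta(\bar Y)$ to satisfy (3.1). Conversely, if it satisfies (3.1), both inequalities above are equalities.

For this $b$, let $N(t)=E(E[b\mid\mathcal F_t]-m)^2$. The Hermite expansion in $W_q$ shows that $N$ is a power series with nonnegative coefficients, and $N(q)=\delta q$. Condition (3.1) says that $N(t)\ge\delta t$ on $[0,q]$. By convexity this is equivalent to $N'(q-)\le\delta$. The same expansion gives $N'(q-)=E\,\Theta'(\bar Y)^2$ when $\Theta$ is absolutely continuous, and $N'(q-)=\infty$ otherwise. ∎

*Proof of Proposition 4.2.* Let $B\sim\text{Bernoulli}(\rho)$ and $\delta=(2K+3)\rho$. At $\gamma=\log(1/\rho)$, the posterior odds of $B=1$ given that $B=1$ are $\rho^{1/2+o_P(1)}$ as $\rho\to0$. So for small $\rho$,
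$$\operatorname{mmse}(\gamma)\ge\rho/2>\delta/\gamma.$$
Thus $\Psi(\gamma)<\gamma$ and $R_*\ge\rho/2$ for every $\sigma$. Fix such a $\rho$.

The smallest singular value of an $n\times k$ submatrix of $X$, with $k/n$ bounded away from one, is below $t$ with probability at most $(Ct)^{n-k+1}$ [17]. A union bound gives $c>0$ such that, with probability tending to one, $\|Xv\|\ge c\|v\|$ for all $v$ with at most $(2K+2)\rho p$ nonzero entries.

Given $\lambda$, choose $\sigma$ satisfying (S) and $\delta\sigma^2\le\lambda^2\rho$. Then $f(\beta^\circ)/p\le\lambda^2\rho+o_P(1)$. Any $\beta$ with $f(\beta)/p\le K\lambda^2\rho$ has at most $2K\rho p$ nonzero entries. It therefore satisfies $\|\beta-\beta^\circ\|^2/p\le C'\lambda^2$, where $C'$ does not depend on $\lambda$ or $\sigma$.

For small $\lambda$ this error is below $R_*/2$. By Theorem 3.1(i), no bounded-query procedure returns such a $\beta$. Part (ii) then gives $\mathcal E_*\ge K\lambda^2\rho$. ∎

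## References

1. Y. She. Thresholding-based iterative selection procedures for model selection and shrinkage. *Electron. J. Statist.* 3 (2009). arXiv:0812.5061.
2. A. Sakata and Y. Xu. Approximate message passing for nonconvex sparse regularization with stability and asymptotic analysis. *J. Stat. Mech.* (2018).
3. A. Montanari and B. Saeed. Topological trivialization in non-convex empirical risk minimization. arXiv:2602.14969.
4. S. X. Liu, T. Adhikari and P. Pandit. Precise asymptotics of non-convex M-estimators. arXiv:2611.30798.
5. E. Subag. Following the ground states of full-RSB spherical spin glasses. *Comm. Pure Appl. Math.* 74 (2021).
6. A. Montanari. Optimization of the Sherrington–Kirkpatrick Hamiltonian. *FOCS* (2019).
7. A. El Alaoui, A. Montanari and M. Sellke. Optimization of mean-field spin glasses. *Ann. Probab.* 49 (2021).
8. B. Huang, M. Sellke and N. Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416.
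9. A. Montanari and E. Subag. Tight Lipschitz hardness for solving random polynomial equations. arXiv:2611.28390.
10. A. Montanari and K. Zhou. Replica symmetry breaking and algorithmic thresholds in empirical risk minimization under multi-index model. arXiv:2606.28573.
11. M. Celentano, A. Montanari and Y. Wu. The estimation error of general first order methods. *COLT* (2020).
12. A. Montanari and Y. Wu. Statistically optimal first order algorithms: a proof via orthogonalization. arXiv:2201.05101.
13. E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.* 325 (2014).
14. M. Bayati and A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inform. Theory* 57 (2011).
15. M. Simchowitz, A. El Alaoui and B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. *STOC* (2018).
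16. A. Javanmard and A. Montanari. State evolution for general approximate message passing algorithms, with applications to spatial coupling. *Inf. Inference* 2 (2013).
17. Z. Chen and J. Dongarra. Condition numbers of Gaussian random matrices. *SIAM J. Matrix Anal. Appl.* 27 (2005).
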